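\documentclass[12pt,aps,prd,a4paper,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ei}{\operatorname{Ei}}

\begin{document}

\title{On splitting and sharp Kaluza-Klein bounds in asymmetric non-canonical braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study five-dimensional branes generated by a scalar field with a non-canonical kinetic function $f(\phi)$. The asymmetric model $f=\e^{p\phi/\nu}$, previously treated numerically and reported not to split, is solved in closed form. We prove that its energy density splits for some $\nu$ if and only if $p$ exceeds a threshold $p_c\in[4,5)$. We then consider arbitrary $f>0$ and arbitrary superpotential. The relative spin-2 Kaluza-Klein correction to Newton's law is shown to obey $\Delta(r)\le(1+3\epsilon^2)\ell^2/(2r^2)$ at every distance, where $\ell=G_5/G_4$ and $\epsilon\in(-1,1)$ is the asymmetry of the graviton zero mode. The constant is optimal for each $\epsilon$, and the proof uses only the null energy condition. We also obtain the exact limit of $r^2\Delta(r)$ and show that no symmetric brane exceeds the Randall-Sundrum correction at any distance. Asymmetry raises the optimal constant by a factor of up to four, and the exponential model attains this factor as $p\to\infty$.
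\end{abstract}
\maketitle

\section{Introduction}\label{secI}

Randall and Sundrum (RS) showed that a 3-brane in $\mathrm{AdS}_5$ binds a massless graviton even though the extra dimension is infinite \cite{RS}. Smooth versions of their geometry arise as scalar domain walls and can be built from a superpotential \cite{DeWolfe,Gremm}. Lima, Belchior, Almeida and Sahoo \cite{Lima} multiplied the scalar kinetic term by $f=\e^{p\phi/\nu}$ and found numerically that the wall becomes asymmetric. They concluded that it does not split, that it localizes gravity, and that its massive Kaluza-Klein (KK) modes are asymmetric.

Splitting is familiar in symmetric models with suitable potentials \cite{Campos,BFG}, and its quasinormal signature is a subject of current work \cite{Jia}. This leads to our first question: is splitting absent throughout the model of Ref.~\cite{Lima}, or only at the parameters examined there?

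The second question is how much the thickness and asymmetry of a brane can change Newton's law. Cs\'aki \textit{et al.} \cite{Csaki} related the large-distance power of the KK correction to the asymptotic geometry. The size of the correction has been obtained model by model: for the RS brane \cite{GT,DL,CR}, for thin asymmetric branes \cite{Castillo,GGS}, numerically for some thick branes \cite{BGL}, and analytically for one symmetric thick family \cite{Cvetic}. Both asymmetry \cite{GGS} and thickness \cite{Cvetic} can create resonances, so an asymptotic formula does not control intermediate distances. Energy conditions are known to bound discrete spin-2 masses in warped compactifications \cite{DeLuca}, but here the spectrum is a gapless continuum. We know of no earlier model-independent bound on its total effect.

We answer both questions analytically. For integer $p$, the brane of Ref.~\cite{Lima} splits for some $\nu$ exactly when $p\ge5$, while it never splits for $\nu\le4/3$. Furthermore, for every flat brane that localizes gravity and obeys the null energy condition, the relative spin-2 correction satisfies
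\begin{align}\label{main}
0\le\Delta(r)\le\frac{(1+3\epsilon^2)\,\ell^2}{2r^2}\quad\text{for all }r>0,
\qquad
\lim_{r\to\infty}r^2\Delta(r)=\frac{k_+^{-3}+k_-^{-3}}{4\ell}.
\end{align}
Here $\ell=G_5/G_4$, $\epsilon$ is the asymmetry of the zero mode, and $k_\pm$ are the asymptotic curvature scales. The inequality is our main result. The form of the limit is the one expected from holography \cite{DL,GGS}; we prove it for an arbitrary wall, with no assumption on the rate of approach to AdS.

Section \ref{secII} describes the backgrounds, solves the exponential model and derives the splitting threshold. Section \ref{secIII} proves Eq.~\eqref{main}, its optimality and its consequences. Section \ref{secIV} contains our conclusions.

\section{General framework}\label{secII}

We use the action of Ref.~\cite{Lima},
\begin{align}\label{action}
S=\int d^4x\,dy\,\sqrt{-g}\left[\frac14R-\frac12f(\phi)\,\partial_M\phi\,\partial^M\phi-V(\phi)\right],\qquad f>0 .
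\end{align}

\subsection{The spacetime metric}

For $ds^2=\e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$, Einstein's equations give $A''=-\frac23f\phi'^2\le0$. For general matter, $A''\le0$ is the null energy condition \cite{FGPW}.

We call $A$ \emph{admissible} if it is concave on $\mathbb R$, smooth on each of the half-lines $y\ge0$ and $y\le0$, normalized by $A\le A(0)=0$, and such that $\int\e^{2A}dy<\infty$. A thin brane at $y=0$ is allowed. We define
\begin{align}\label{defs}
\ell_\pm=\int_{\pm y>0}\e^{2A}dy,\qquad \ell=\ell_++\ell_-,\qquad
\epsilon=\frac{\ell_+-\ell_-}{\ell},\qquad k_\pm=\lim_{y\to\pm\infty}|A'|\in(0,\infty].
\end{align}
Integrating the Einstein term over $y$ gives $\ell=G_5/G_4$. The graviton zero mode lies on the two sides of the brane with probabilities $(1\pm\epsilon)/2$.

\subsection{The five-dimensional braneworld}

Write $H=-A'$. Given a superpotential $W(\phi)$, the field equations are solved by
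\begin{align}\label{first}
\phi'=\frac{W_\phi}{2f},\qquad H=\frac W3,\qquad V=\frac{W_\phi^2}{8f}-\frac{W^2}{3}.
\end{align}
Any smooth solution on $\mathbb R$ along which $W$ changes sign is admissible, after a shift of $y$ and a rescaling of $x^\mu$. The energy density is
\begin{align}\label{rho}
\rho=T_{00}=\frac12\left(\e^{2A}W\right)'=\frac32\,\e^{2A}H'\,(1-\theta),\qquad \theta\equiv\frac{2H^2}{H'} .
\end{align}
We say that the brane is \emph{split} if $\rho$ has at least two local maxima at which $\rho>0$.

The model of Ref.~\cite{Lima} is $W=2\lambda(\nu^2\phi-\phi^3/3)$ and $f=\e^{p\phi/\nu}$, with $\lambda,\nu>0$. We allow any real $p\ge0$. In terms of $u=\phi/\nu$ and $k=4\lambda\nu^3/9$, Eq.~\eqref{first} gives\footnote{The equation for $\phi'$ printed for this model in Ref.~\cite{Lima} has an extra factor $1/2$. We follow the general first-order equations of that paper, which are Eq.~\eqref{first}.}
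\begin{align}\label{model}
u'=\lambda\nu\,\e^{-pu}(1-u^2),\qquad H=\frac k2(3u-u^3),\qquad H'=\frac23\lambda^2\nu^4\e^{-pu}(1-u^2)^2 .
\end{align}

\subsubsection{The standard case}

For $p=0$ one has $u=\tanh(\lambda\nu y)$ and $A=\frac{\nu^2}{9}[2\ln(1-u^2)-u^2]$. The three factors $\e^{2A}$, $H'$ and $1-\theta$ in Eq.~\eqref{rho} all decrease with $|y|$. The canonical brane is therefore never split.

\subsubsection{The asymmetric case}

For $p>0$, Eq.~\eqref{model} gives
\begin{align}\label{quad}
\frac{dy}{du}=\frac{\e^{pu}}{\lambda\nu(1-u^2)},\qquad
\frac{dA}{du}=-\frac{2\nu^2}{9}\e^{pu}\left(u+\frac1{1-u}-\frac1{1+u}\right).
\end{align}
Both equations are integrated by the exponential integral:
\begin{align}
y&=\frac1{2\lambda\nu}\Big[\e^{-p}\Ei\big(p(\bar u+1)\big)-\e^{p}\Ei\big(p(\bar u-1)\big)\Big]_{\bar u=0}^{\bar u=u},\\
A&=\frac{2\nu^2}{9}\Big[\e^{-p}\Ei\big(p(\bar u+1)\big)+\e^{p}\Ei\big(p(\bar u-1)\big)-\frac{p\bar u-1}{p^2}\,\e^{p\bar u}\Big]_{\bar u=0}^{\bar u=u},
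\end{align}
with $-1<u<1$. The two vacua are degenerate, with $V(\pm\nu)=-3k^2$ and $k_\pm=k$. By Eq.~\eqref{quad}, $|u|$ is smaller than $\tanh(\lambda\nu|y|)$ for $y>0$ and larger for $y<0$. Hence $\ell_-$ lies below its canonical value, $\ell_+$ lies above it, and $\epsilon>0$.

\subsubsection{The splitting threshold}

\textit{Stationary points.} For $y\ge0$ the three factors in Eq.~\eqref{rho} still decrease, so $\rho'<0$ wherever $\rho>0$. For $y<0$, put
\begin{align}
x=-u\in(0,1),\qquad \tau=\frac{x}{1-x^2},\qquad q=(3-x^2)\tau,\qquad \Gamma=q\,(p-4\tau).
\end{align}
Then $3x<q<3\tau$, and
\begin{align}\label{theta}
\theta=\frac{4\nu^2}{27}\,\e^{-px}q^2 .
\end{align}
The operator $\mathcal D=q\,d/dx$ satisfies $\mathcal DH=3H$, so $\mathcal D=(3H/H')\,d/dy$. It follows that $\mathcal D(2A)=-3\theta$, $\mathcal DH'=\Gamma H'$ and $\mathcal D\theta=(6-\Gamma)\theta$. Therefore
\begin{align}
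\mathcal D\rho=\frac32\,\e^{2A}H'\,\big[\Gamma-3\theta(3-\theta)\big].
\end{align}
Each pair $(x,\theta)\in(0,1)^2$ is thus a stationary point with $\rho>0$ for exactly one choice of $(p,\nu)$, namely
\begin{align}\label{P}
p=P(x,\theta)\equiv4\tau+\frac{3\theta(3-\theta)}{q},\qquad \nu^2=\frac{27\,\theta\,\e^{px}}{4q^2}.
\end{align}
To find its type, we use $\mathcal D\Gamma=(3+2\xi)\Gamma-2\xi\Sigma$, where
\begin{align}
\xi=\frac{x^2(3-x^2)}{(1-x^2)^2},\qquad \Sigma=\frac{2(3+2x^2-x^4)}{(1-x^2)^2}.
\end{align}
At a stationary point $6-\Gamma=3(1-\theta)(2-\theta)$, so $\mathcal D[\Gamma-3\theta(3-\theta)]$ equals
\begin{align}\label{E}
E(x,\theta)=9\theta\,\gamma(\theta)-2\xi\,\big[\Sigma-3\theta(3-\theta)\big],\qquad \gamma=2\theta^3-9\theta^2+12\theta-3 .
\end{align}
The point is a strict local minimum if $E>0$, and every local minimum has $E\ge0$.

Both $\xi$ and $\Sigma$ increase with $x$, and $\Sigma>6>3\theta(3-\theta)$. Hence $E$ is strictly decreasing in $x$. Also, $\gamma$ increases on $(0,1)$ and $\gamma(0.3)<0$, so $E\ge0$ requires $\theta>0.3$. We now define
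\begin{align}\label{pc}
p_c=\inf\big\{P(x,\theta):\ (x,\theta)\in(0,1)^2,\ E(x,\theta)>0\big\}.
\end{align}

\textit{Location of $p_c$.} At $(x,\theta)=(\frac13,\frac12)$ one has $q=\frac{13}{12}$, $\xi=\frac{13}{32}$ and $\Sigma=\frac{65}{8}$. These give $E=\frac{121}{128}$ and $P=\frac{129}{26}$, with $\nu\approx3.9$. Thus $p_c<5$.

Suppose next that $E>0$ and $P\le4$. Then $3\theta(3-\theta)=q(P-4\tau)<12\tau(1-\tau)\le3$, so $\theta<0.39$ and $\gamma(\theta)<0.43$. Since $\theta>0.3$, the same inequality gives $\tau(1-\tau)>0.2$. This forces $x>1/4$, so that $\xi>0.2$ and $\Sigma>7$. But then $E<9(0.39)(0.43)-2(0.2)(7-3)<0$, a contradiction. Thus $p_c\ge4$.

\textit{Splitting above $p_c$.} Let $p>p_c$, and choose $(x,\theta)$ with $E>0$ and $P<p$. Lowering $x$ keeps $E>0$, and $P\to\infty$ as $x\to0$, so we can arrange $P=p$. With $\nu$ given by Eq.~\eqref{P}, $\rho$ has a positive strict local minimum. Since $\rho\to0$ as $y\to\pm\infty$, there is a positive maximum on each side of it.

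\textit{No splitting otherwise.} A split brane falls under one of two cases.
\begin{enumerate}
\item[(a)] The set $\{\rho>0\}$ is connected. Between two maxima there is then a positive local minimum, which must lie at $y<0$. It has $E\ge0$, so $E>0$ at the same $\theta$ and any smaller $x$. By continuity of $P$, $p\ge p_c$.
\item[(b)] The set $\{\rho>0\}=\{\theta<1\}$ is disconnected. Since $\theta$ vanishes at $y=0$ and increases for $y>0$, it has a local maximum with $\theta\ge1$ at some $y<0$. There $\Gamma=6$, so $p=4\tau+6/q>4\tau+2/\tau\ge4\sqrt2>p_c$.
\end{enumerate}
The maxima of the analytic function $\rho$ are strict and persist under small changes of $(p,\nu)$. Splitting is therefore an open condition, which excludes $p=p_c$.

\textit{Dependence on $\nu$.} In both cases there is a point with $\theta>0.3$ and $p>4\tau$. Put $\eta=x\tau$, so that $\tau^2=\eta(1+\eta)\le\eta\,\e^\eta$. Equation \eqref{theta} then gives
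\begin{align}
\nu^2>\frac9{40}\,\frac{\e^{3\eta}}{\eta}\ge\frac{27\,\e}{40}>\frac{16}{9}.
\end{align}
In the other direction, Eq.~\eqref{theta} gives $\theta>16\nu^2/(3\e^2p^2)$ at $x=2/p$, and $\theta=\frac{121}{243}\nu^2\e^{-p/2}$ at $x=1/2$. The first value exceeds one and the second is below one when
\begin{align}\label{window}
p\ge8,\qquad \frac{3\e^2}{16}\,p^2\le\nu^2\le2\,\e^{p/2}.
\end{align}
This range is non-empty for every $p\ge8$. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{The exponential brane is split for some $\nu$ if and only if $p>p_c$, where $p_c$ is given by Eq.~\eqref{pc} and $4\le p_c<5$. It is never split for $\nu\le4/3$. In the range \eqref{window}, two regions of positive energy density are separated by one of negative energy density.}
\medskip

The values $\nu=1$ and $p=1,2,3$ quoted in Ref.~\cite{Lima} lie in the unsplit region. The absence of splitting reported there is correct for those values, but does not extend to the whole model.

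\section{The braneworld stability and Kaluza-Klein gravity}\label{secIII}

From now on $A$ is any admissible warp function, unless stated otherwise.

\subsection{Tensor perturbations}

Transverse-traceless modes of mass $m$ satisfy \cite{DeWolfe,Csaki}
\begin{align}
L\chi\equiv-\e^{-2A}\left(\e^{4A}\chi'\right)'=m^2\chi .
\end{align}
Here $L$ is the self-adjoint operator on $L^2(\e^{2A}dy)$ defined by the form $\int\e^{4A}\chi'^2dy$ on its maximal domain. It is non-negative, and its normalized zero mode is the constant $\ell^{-1/2}$. The substitutions $dz=\e^{-A}dy$ and $\psi=\e^{3A/2}\chi$ give the usual Schr\"odinger form.

Let $\mu$ be the spectral measure at $y=0$. It has weight $1/\ell$ at $m=0$. On the continuum, $d\mu=\sum|\psi_m(0)|^2dm$, summed over the delta-normalized modes of mass $m$. Following Refs.~\cite{Csaki,GGS,Cvetic}, the potential from spin-2 exchange between point masses at $y=0$ is
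\begin{align}\label{Delta}
U(r)=-\frac{G_4M_1M_2}{r}\,[1+\Delta(r)],\qquad \Delta(r)=\ell\int_{m>0}\e^{-mr}d\mu(m).
\end{align}
Keeping the tensor structure of the massive propagator multiplies $\Delta$ by $4/3$ \cite{CR}.

We work with the heat kernel $K(t)=\int\e^{-tm^2}d\mu$ and its massive part $\kappa(t)=\ell K(t)-1$. Both are non-negative and decreasing. The identity $\e^{-mr}=\int_0^\infty(\pi\sigma)^{-1/2}\e^{-\sigma-m^2r^2/4\sigma}d\sigma$ gives
\begin{align}\label{sub}
\Delta(r)=\int_0^\infty\frac{\e^{-\sigma}}{\sqrt{\pi\sigma}}\;\kappa\!\left(\frac{r^2}{4\sigma}\right)d\sigma .
\end{align}
This transform preserves inequalities and maps $1/t$ to $2/r^2$.

Three classical ideas enter the estimate of $\kappa$. They are the concavity of a log-concave density as a function of its distribution function \cite{Bobkov}, the comparison of integrated heat flows \cite{Bandle}, and the renewal identity of one-dimensional diffusions \cite{IM}. We derive the forms that we need.

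\subsubsection{The half-line problem}

On $y\ge0$, put $a=\ell_+$ and
\begin{align}
s=\int_y^\infty\e^{2A}d\bar y\in(0,a],\qquad w(s)=\e^{2A}.
\end{align}
Then $L=-\partial_sw^3\partial_s$ on $L^2(ds)$. Since $dw/ds=2H$, the function $w$ is non-decreasing and concave, with $w(0)=0$ and $w(a)=1$. Hence
\begin{align}\label{w}
\frac sa\le w(s)\le2k_+s,\qquad \lim_{s\to0}\frac{w(s)}s=2k_+ .
\end{align}

Let $L_+$ be this operator with a Dirichlet condition at $s=a$, and let $v(t,\cdot)=\e^{-tL_+}1$. The semigroup preserves positivity and $0\le v\le1$. Thus $v(t+t')=\e^{-tL_+}v(t')\le v(t)$, so $v_t\le0$. Define
\begin{align}
F(t,s)=\int_0^sv(t,\bar s)\,d\bar s,\qquad Q_+(t)=F(t,a)=\langle1,\e^{-tL_+}1\rangle,\qquad j_+=-\frac{dQ_+}{dt}.
\end{align}
By the spectral theorem, $Q_+$ and $j_+$ are non-negative and decreasing. The function $F$ is continuous on $[0,\infty)\times[0,a]$ and smooth for $t,s>0$. Functions that are constant near $s=0$ belong to the form domain, so the flux $w^3v_s$ vanishes as $s\to0$. Integrating the heat equation gives
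\begin{align}\label{F}
F_t=w^3F_{ss},\qquad F(0,s)=s,\qquad F(t,0)=0,\qquad F_s(t,a)=0 .
\end{align}

We use the following maximum principle. Let $Z$ be continuous on $[t_0,T]\times[0,s_1]$, and smooth with $Z_t\le w^3Z_{ss}$ for $t>t_0$, $s>0$. Suppose that $Z\le0$ at $t=t_0$ and at $s=0$, and that either $Z\le0$ or $Z_s\le0$ at $s=s_1$. Then $Z\le0$. Indeed, for $\delta>0$ the boundary conditions force a positive maximum of $Z-\delta(t+s)$ to lie at $t>t_0$ and $0<s<s_1$. There $Z_t\ge\delta$ and $Z_{ss}\le0$, which is impossible.

The key step is the explicit barrier
\begin{align}\label{barrier}
\bar F=s\,(1-\mathcal G),\qquad \mathcal G=\frac{t}{t+a^2}\exp\left[-\frac{a^2}{t}\left(\frac as-1\right)\right].
\end{align}
It is continuous up to the boundary, with $\bar F(0,s)=s$ and $\bar F(t,0)=0$. Differentiation gives
\begin{align}
\bar F_s=1-\mathcal G\left(1+\frac{a^3}{ts}\right),\qquad
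\bar F_{ss}=-\frac{a^6\mathcal G}{t^2s^3},\qquad
\bar F_t=-\frac{a^3\mathcal G}{t^2}+\frac{a^4s\,\mathcal G}{t^2(t+a^2)} .
\end{align}
Thus $\bar F_s(t,a)=0$, and $w\ge s/a$ implies $\bar F_t\ge w^3\bar F_{ss}$. The maximum principle gives $F\le\bar F$. Setting $s=a$, and repeating the argument for $y\le0$, we obtain
\begin{align}\label{Q}
Q_\pm(t)\le\frac{\ell_\pm^3}{t+\ell_\pm^2},\qquad j_\pm(t)\le\frac2t\,Q_\pm(t/2)\le\frac{4\ell_\pm^3}{t^2}.
\end{align}

\subsubsection{The massive modes at all distances}

We now join the two sides. A hat denotes the Laplace transform in $t$, with variable $\omega>0$. The function $\chi_+=1-\omega\hat v$ solves $(L+\omega)\chi_+=0$, with $0\le\chi_+\le1$, $\chi_+(a)=1$ and no flux at $s=0$. Its flux at the brane is
\begin{align}\label{D}
D_+(\omega)\equiv\partial_s\chi_+(a)=\omega\int_0^a\chi_+\,ds=\omega\,\hat\jmath_+(\omega).
\end{align}
The Green function of $L+\omega$ with source at $y=0$ equals $\hat K(\omega)\chi_\pm$ on the two sides. Its jump condition is $\hat K=1/(D_++D_-)$. With $j=j_++j_-$ and $Q=Q_++Q_-$, this reads $\hat K\hat\jmath=1/\omega$, or
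\begin{align}\label{renewal}
\int_0^tK(t-t')\,j(t')\,dt'=1\qquad(t>0).
\end{align}
Since $K$ decreases, Eq.~\eqref{renewal} gives $K(t)\,[\ell-Q(t)]\le1$.

Next apply Jensen's inequality to the concave function $X\mapsto X/(t+X)$, at the points $\ell_\pm^2$ with weights $\ell_\pm/\ell$. Equation \eqref{Q} becomes
\begin{align}
\frac{Q(t)}{\ell}\le\frac{B}{t+B},\qquad B\equiv\frac{\ell_+^3+\ell_-^3}{\ell}=\frac{(1+3\epsilon^2)\,\ell^2}{4}.
\end{align}
Combining the two inequalities,
\begin{align}\label{kappa}
\kappa(t)\le\frac Bt\qquad\text{for all }t>0 .
\end{align}
Substitution into Eq.~\eqref{sub} proves our main result.

\medskip
\noindent\textbf{Result 2.} \emph{For every admissible brane and every $r>0$,}
\begin{align}\label{bound}
\Delta(r)\le\frac{2(\ell_+^3+\ell_-^3)}{\ell\,r^2}=\frac{(1+3\epsilon^2)\,\ell^2}{2r^2}<\frac{2}{r^2}\left(\frac{G_5}{G_4}\right)^2 .
\end{align}

\subsubsection{The massive modes at large distances}

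Put $b_\pm=(2k_\pm)^{-3}$, which is zero if $k_\pm=\infty$. We first show that $tQ_+(t)\to b_+$. For $\beta>0$, the function
\begin{align}
\Theta_\beta(t,s)=s\left(1-\e^{-\beta/(st)}\right)
\end{align}
satisfies $\partial_t\Theta_\beta=(s^3/\beta)\,\partial_s^2\Theta_\beta\le0$ and $\Theta_\beta(0,s)=s$. Also $\Theta_\beta\le\min(s,\beta/t)$, and $t\Theta_\beta\to\beta$ as $t\to\infty$ at fixed $s$. Fix $0<\delta<1$ and put $t_0=\delta T$.

For the lower bound we may assume $b_+>0$. By Eq.~\eqref{w}, $w^3\le s^3/b_+$, so $\Theta_{b_+}(t+t_0,s)-b_+s/(at_0)$ is a subsolution of Eq.~\eqref{F}. It lies below $F$ at $t=0$, $s=0$ and $s=a$, and hence everywhere. Since $Q_+(T)\ge F(T,s)$,
\begin{align}\label{low}
\liminf_{T\to\infty}TQ_+(T)\ge\frac{b_+}{1+\delta}-\frac{b_+s}{a\delta}.
\end{align}

For the upper bound, take $\beta>b_+$ and choose $s_1$ with $w^3\ge s^3/\beta$ on $(0,s_1]$. On this interval, $\Theta_\beta(t-t_0,s)+a^3s/(s_1t_0)$ is a supersolution for $t\ge t_0$. It lies above $F$ at $t=t_0$, at $s=0$ and, by Eq.~\eqref{Q}, at $s=s_1$. It therefore lies above $F$ throughout.

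The rest of the half-line contributes little. Indeed, $v_t\le0$ gives $0\le-w^3v_s\le j_+$, and $v(t,a)=0$. Hence $Q_+(T)-F(T,s)\le a^2j_+(T)/w(s)^3=O(T^{-2})$ at fixed $s$. For $s\le s_1$ we conclude that
\begin{align}\label{up}
\limsup_{T\to\infty}TQ_+(T)\le\frac{\beta}{1-\delta}+\frac{a^3s}{s_1\delta}.
\end{align}
In Eqs.~\eqref{low} and \eqref{up}, let $s\to0$, then $\delta\to0$, then $\beta\to b_+$. This gives $tQ_+\to b_+$, and likewise $tQ_-\to b_-$.

Equation \eqref{renewal} is equivalent to $Q(t)=\int_0^t\kappa(t-t')j(t')\,dt'$. Using the monotonicity of $\kappa$ and $j$, and splitting the integral at $t'=\delta t$ for the upper estimate, we find
\begin{align}
\kappa(t)\,[\ell-Q(t)]\le Q(t)\le\ell\,\kappa\big((1-\delta)t\big)+j(\delta t)\int_0^t\kappa(t')\,dt' .
\end{align}
The function $\kappa$ is integrable near zero because $\hat K$ is finite. By Eqs.~\eqref{Q} and \eqref{kappa}, the last term is therefore $O(t^{-2}\ln t)$. Letting $t\to\infty$ and then $\delta\to0$ gives
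\begin{align}\label{ktail}
\lim_{t\to\infty}t\,\kappa(t)=\frac{b_++b_-}{\ell}.
\end{align}
Dominated convergence in Eq.~\eqref{sub}, justified by Eq.~\eqref{kappa}, yields the following.

\medskip
\noindent\textbf{Result 3.} \emph{For every admissible brane,}
\begin{align}\label{tail}
\lim_{r\to\infty}r^2\Delta(r)=\frac{k_+^{-3}+k_-^{-3}}{4\ell}.
\end{align}

For the RS brane, $\ell=1/k$ and we recover the known coefficient $1/(2k^2)$. The solvable thick wall of Ref.~\cite{Cvetic} gives an independent check. Its Eqs.~(11) and (25) combine to $\alpha_0=1/(2k^2\ell^2)$, with $\ell=N_0^{-2}$. The leading term of its Eq.~(46) is then $1/(2k^3\ell r^2)$, as Eq.~\eqref{tail} requires.

Result 3 also shows that Result 2 is optimal. One has $2k_\pm\ell_\pm\ge1$, with equality only if $A$ is linear on that side. The bound \eqref{bound} is therefore saturated as $r\to\infty$ exactly by the thin branes $A=-k_\pm|y|$, which realize every $\epsilon\in(-1,1)$.

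Smooth solutions of the action \eqref{action} come arbitrarily close. Adding a constant to the cubic superpotential produces any ratio $k_+/k_-$. Multiplying $f$ by a constant $\delta$ replaces $H(y)$ by $H(y/\delta)$, so that $\ell_\pm\to1/(2k_\pm)$ as $\delta\to0$.

\subsubsection{The symmetric case}

For even $A$ one can say more. The RS brane with the same $\ell$ has $w_0=s/a$ and correction $\Delta_{\rm RS}(r/\ell)$, where \cite{CR,Cvetic}
\begin{align}
\Delta_{\rm RS}(X)=\frac2{\pi^2}\int_0^\infty\frac{\e^{-mX}\,dm}{m\,[J_1(m)^2+Y_1(m)^2]}.
\end{align}
We label its quantities with a subscript $0$. Put $\Pi(s)=(\omega/D_+)\int_0^s\chi_+d\bar s$. By Eq.~\eqref{D} and $D_-=D_+$,
\begin{align}
w^3\Pi_{ss}=\omega\Pi,\qquad\Pi(0)=0,\qquad\Pi(a)=1,\qquad\Pi_s(a)=2\omega\hat K,
\end{align}
and $\Pi_s$ is bounded. Integrating the derivative of the Wronskian of $\Pi$ and $\Pi_0$ gives
\begin{align}\label{wronski}
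\hat K_0-\hat K=\frac12\int_0^a\left(w_0^{-3}-w^{-3}\right)\Pi\,\Pi_0\,ds .
\end{align}

Consider the diffusion with generator $w^3\partial_s^2$ started at $s$. By optional stopping \cite{IM}, $\Pi(s)$ is the Laplace transform of the distribution of its time of exit from $(0,a)$ through $a$. The same holds for $\Pi_0$, so $\Pi\,\Pi_0$ is the Laplace transform of a positive measure. Since $w\ge w_0$, so is the right-hand side of Eq.~\eqref{wronski}. Uniqueness of Laplace transforms gives $K\le K_0$, and Eq.~\eqref{sub} gives the following.

\medskip
\noindent\textbf{Result 4.} \emph{Every symmetric admissible brane satisfies $\Delta(r)\le\Delta_{\rm RS}(r/\ell)$ for all $r>0$.}

\subsubsection{The strongly asymmetric case}

We return to the exponential model and let $p\to\infty$ at fixed $\lambda$ and $\nu$. For $1/p\ll u\ll1$, Eq.~\eqref{quad} gives
\begin{align}
y\sim\frac{\e^{pu}}{\lambda\nu p},\qquad -A\sim\frac{2\nu^2}{3p}\,u\,\e^{pu}.
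\end{align}
Any fixed negative value of $A$ is thus reached at $u\sim2\ln p/p$, where $-A/y\sim k_p\equiv3k\ln p/p$.

Measure lengths in units of $1/k_p$. Then $A(y)\to-y$ on $y\ge0$, and the convergence is locally uniform because $A$ is monotone. Concavity gives the uniform tail bound $A(y)\le yA(1)$ for $y\ge1$, so $\ell_+\to1/2$. In the original units $\ell_-$ stays below its canonical value, so in the new units $\ell_-\to0$. Hence $D_-\le\omega\ell_-\to0$.

To find the limit of $D_+$, we use
\begin{align}
D_+(\omega)=\min_{\chi|_{y=0}=1}\int_0^\infty\left(\e^{4A}\chi'^2+\omega\,\e^{2A}\chi^2\right)dy .
\end{align}
Let $D^Y$ be the corresponding minimum on $[0,Y]$. It is continuous under uniform convergence of $A$. Its minimizer takes values in $[0,1]$, and extending it by a constant gives $D^Y\le D_+\le D^Y+\omega\int_Y^\infty\e^{2A}dy$. Hence $D_+$ tends to its value $D_0$ for $A=-y$.

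It follows that $\ell\hat K\to1/(2D_0)$, which is the value of $\ell\hat K$ for the RS brane of unit curvature. The continuity theorem for Laplace transforms \cite{Feller} and the monotonicity of $K$ imply pointwise convergence of $\kappa(t)$. Equation \eqref{kappa} then allows us to pass to the limit in Eq.~\eqref{sub}. Since $X^2\Delta_{\rm RS}(X)\to1/2$ as $X\to\infty$, we obtain the following in the original units.

\medskip
\noindent\textbf{Result 5.} \emph{In the exponential model, as $p\to\infty$ and for each $X>0$,}
\begin{align}
\ell\sim\frac{p}{6k\ln p},\qquad\epsilon\to1,\qquad\Delta(2\ell X)\to\Delta_{\rm RS}(X),\qquad\sup_{r>0}\frac{r^2\Delta(r)}{\ell^2}\to2 .
\end{align}

The last limit is the largest value allowed by Result 2. It is four times the largest value possible for a symmetric brane. At fixed $p$, on the other hand, Result 3 gives $r^2\Delta/\ell^2\to1/[2(k\ell)^3]$, which is small when $p$ is large. The asymptotic formula can thus underestimate the correction at intermediate distances by an arbitrarily large factor.

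\subsubsection{The resonant modes}

Let $\mathcal W(M)=\ell\,\mu\big((0,M]\big)$ be the total coupling of the modes with $0<m\le M$, relative to that of the zero mode. Since $\kappa(t)\ge\e^{-tM^2}\mathcal W(M)$, the choice $t=M^{-2}$ in Eq.~\eqref{kappa} gives
\begin{align}\label{weight}
\mathcal W(M)\le\frac{\e}{4}\,(1+3\epsilon^2)\,(M\ell)^2\qquad\text{for all }M>0 .
\end{align}
A resonance of total Yukawa strength $\alpha$ contained in $(0,M]$ therefore requires $M\ell\ge\sqrt{\alpha/\e}$, however narrow it is.

At threshold, Eq.~\eqref{ktail} and Karamata's Tauberian theorem \cite{Feller} give $\mathcal W(M)/M^2\to(k_+^{-3}+k_-^{-3})/(8\ell)$ as $M\to0$. In the exponential model this limit is $1/(4k^3\ell)$, so the coupling of the lightest modes depends on $p$ only through $\ell$.

\subsection{Scalar perturbations}

For completeness we recall why the split branes are also stable in the scalar sector. The field $\varphi=\int\sqrt f\,d\phi$ is canonical, so the known master equation \cite{KKS} applies with $\dot\varphi=\sqrt f\,\dot\phi$, where a dot denotes $d/dz$. Its Schr\"odinger potential can be written as
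\begin{align}
V_{\rm s}=\frac{\ddot\zeta}{\zeta}+\frac43f\dot\phi^2,\qquad\zeta=\frac{\e^{-A/2}}{\sqrt f\,\dot\phi}.
\end{align}
In the exponential model $\zeta$ is smooth and positive. The operator $-\partial_z^2+\ddot\zeta/\zeta$ is then non-negative, and the remaining term is strictly positive. There is no normalizable scalar mode with $m^2\le0$, for any $p$ and $\nu$.

\section{Final Remarks}\label{secIV}

We solved the asymmetric brane of Ref.~\cite{Lima} exactly and found that it has a splitting transition. For integer $p$, splitting is impossible when $p\le4$ and occurs on an open set of $\nu$ for every $p\ge5$.

We also turned the localization of gravity into a sharp quantitative statement, valid for any kinetic function and superpotential. The ratio $G_5/G_4$ and one asymmetry parameter bound the spin-2 correction at every distance, whatever the internal structure or resonances of the wall. Among symmetric branes with given $G_5/G_4$, the RS brane has the largest correction at each distance, so an excess over it requires asymmetry or a violation of the null energy condition. Asymmetry raises the optimal constant by at most a factor of four, and the exponential model attains this factor in the limit $p\to\infty$.

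These bounds concern spin-2 exchange between sources at the maximum of the warp factor. They do not cover scalar exchange or sources spread over the extra dimension, and they constrain the weights of resonances without locating them. Extending the comparison argument to smeared sources and to curved branes remains open.

\end{document}
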